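\documentclass[twocolumn,pra,aps]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\begin{document}

\title{3D input-output relations and sharp transmission limits\\ for quantized light at arbitrarily structured absorbing plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 3D input-output relations proposed by Scheel and Welsch [arXiv:quant-ph/0102076] are constructed for absorbing plates with an arbitrary permittivity profile, which may be nonperiodic and anisotropic, and the best transmission they allow is determined. The largest transmittance obtainable from given absorbing materials at thickness $L$ is shown to lie between $e^{-2\kappa L}$ and $e^{-2\kappa(L-\ell)}$. Here $\kappa$ is the smallest extinction coefficient on the convex hull of the permittivities, and $\ell$ is an explicit length that depends only on the materials. For isotropic materials all transmission eigenvalues are then bounded, and the largest total transmittance per unit area is found to be of exact order $e^{-2\kappa L}/L$. Both laws are attained by coated planar multilayers of at most two materials. As an application, the greatest thickness through which entanglement can be sent at a given temperature is fixed to within $\ell$.
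\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec1}

An absorbing plate attenuates nonclassical light and adds noise to it, and thereby limits the entanglement that can be sent through it \cite{Scheel00}. Both effects are contained in the input-output relations, which Gruner and Welsch derived for multilayers in one dimension \cite{Gruner96}. Scheel and Welsch \cite{SW} proposed a 3D recipe for a general body between two half spaces, in which the reflection and transmission operators are formal solutions of integral equations of the first kind. Explicit relations have since been given for planar multilayers with evanescent fields \cite{Khanbekyan}, for bodies in vacuum \cite{Savasta,Ciattoni}, and for regions bounded by surfaces or waveguide ports \cite{Agarwal,Kundu}.

These works express the output through the Green tensor of a given structure. They do not say how good a channel can be built when only the materials and the thickness are prescribed. Limits are known for a given planar film with optimal coatings \cite{Berning} and for waveguides of given mode size \cite{Waveguide}, and bounds for multi-material designs can be computed case by case \cite{Amaolo}. Estimates of Combes-Thomas type \cite{Combes,Figotin} give exponential decay in general media. To our knowledge, the optimal rate for a freely structured 3D plate has not been determined.

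In this article we construct the input-output relations of an arbitrary absorbing plate and solve this optimization problem. We use the Langevin-noise quantization scheme, with bosonic variables $\hat{\bf f}$ for the medium and $\hat a$ for the waves incident from vacuum \cite{Savasta,Ciattoni}. Lengths are measured in units of $c/\omega$, and constant factors are absorbed into the fields. At frequency $\omega$ one then has
\begin{gather}
\nabla\times\hat{\bf E}=i\hat{\bf H},\qquad
\nabla\times\hat{\bf H}=-i(\hat{\bf E}+\hat{\bf P}),\nonumber\\
\hat{\bf P}=\chi\hat{\bf E}+2\sqrt{\epsilon''}\,\hat{\bf f},
\label{1.1}
\end{gather}
where $\chi=\epsilon-1$ and $\epsilon''=(\epsilon-\epsilon^\dagger)/2i$.

Let the permittivities of the available materials form a compact set in the half plane $\im\epsilon>0$. We denote its convex hull by ${\cal K}$ and put
\begin{equation}
\label{1.2}
\kappa=\min_{\epsilon\in{\cal K}}\im\sqrt{\epsilon}.
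\end{equation}
Consider all plates that consist of a core of thickness $L$, made of these materials in any arrangement, and of arbitrary passive coatings. We shall prove that their transmission operators ${\sf T}$ obey
\begin{equation}
\label{1.3}
e^{-2\kappa L}\le\sup\|{\sf T}\|^2\le e^{-2\kappa(L-\ell)},
\end{equation}
with $\ell$ given by Eq.~(\ref{3.7}). For isotropic cores and $L\ge\max(1,2\ell)$, the total transmittance per unit area $\tau$ obeys
\begin{equation}
\label{1.4}
C_1\frac{e^{-2\kappa L}}{L}\le\sup\tau\le C_2\frac{e^{-2\kappa L}}{L},
\end{equation}
where $C_1,C_2>0$ depend only on ${\cal K}$.

Section~\ref{sec2} contains the input-output relations. The upper bounds are derived in Sections~\ref{sec3} and \ref{sec4}, and the lower bounds in Section~\ref{sec5}. Section~\ref{sec6} gives the consequences for entanglement.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
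\section{Input and output fields}
\label{sec2}

Let the plate fill region II ($z_-<z<z_+$), with vacuum in regions I ($z<z_-$) and III ($z>z_+$). In region II, $\epsilon({\bf r})$ may be any bounded measurable $3\times3$ matrix with $\epsilon''\ge\delta$ for some $\delta>0$, however small. Since Eqs.~(\ref{1.1}) are linear, we may replace the operators by square-integrable amplitudes. Scalar products are antilinear in the first argument.

We apply the unitary Fourier transformation in $\bm\rho=(x,y)$, with wave vector ${\bf k}$, and put $\beta=\sqrt{1-k^2}$, $\im\beta\ge0$. The incident field is
\begin{equation}
\label{2.1}
({\sf W}a)({\bf k},z)=\beta^{-1/2}\sum_{\sigma,\pm}
a^\pm_\sigma({\bf k})\,{\bf e}^\pm_\sigma\,e^{\pm i\beta z}
\end{equation}
for $k<1$, and it vanishes for $k>1$. Here $\sigma=s,p$ is the polarization, and the sign gives the direction of propagation. The incident power is $\|a\|^2$.

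Let ${\sf G}_0({\bf k})$ be the vacuum Green tensor restricted to region II (Appendix~\ref{apA}). The field in the plate and the outgoing amplitudes $b$ satisfy
\begin{equation}
\label{2.2}
{\bf E}={\sf W}a+{\sf G}_0{\bf P},\qquad
b=a+\tfrac i2{\sf W}^\dagger{\bf P},
\end{equation}
and
\begin{equation}
\label{2.3}
{\sf G}_0({\bf k})-{\sf G}_0({\bf k})^\dagger
=\tfrac i2{\sf W}({\bf k}){\sf W}({\bf k})^\dagger .
\end{equation}
Both ${\sf W}$ and ${\sf G}_0$ diverge at $k=1$. By a solution we therefore mean square-integrable $a,{\bf f},{\bf E},{\bf P}$ that are related by the last of Eqs.~(\ref{1.1}) and satisfy Eqs.~(\ref{2.2}) for almost every ${\bf k}$.

Equations (\ref{2.2}) and (\ref{2.3}) give $|b|^2-|a|^2=\im\langle{\bf P},{\bf E}\rangle$ at each ${\bf k}$. We integrate over ${\bf k}$ and define $\tilde{\bf f}={\bf f}+i\sqrt{\epsilon''}\,{\bf E}$. This yields
\begin{equation}
\label{2.4}
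\|b\|^2+\|\tilde{\bf f}\|^2=\|a\|^2+\|{\bf f}\|^2 .
\end{equation}
Since $\sqrt\delta\,\|{\bf E}\|\le\|{\bf f}\|+\|\tilde{\bf f}\|$, a solution is unique and depends continuously on $(a,{\bf f})$.

To prove existence, consider the closed, densely defined operator $\chi^{-1}-{\sf G}_0$. We have $\im{\sf G}_0\ge0$ and $\im\chi^{-1}\le-\delta/\|\chi\|^2$. The operator and its adjoint are thus bounded below, and
\begin{equation}
\label{2.5}
{\sf V}=(\chi^{-1}-{\sf G}_0)^{-1}
\end{equation}
exists with $\|{\sf V}\|\le\|\chi\|^2/\delta$. Whenever ${\sf W}a$ is square integrable, a solution is given by ${\bf P}={\sf V}({\sf W}a+2\chi^{-1}\sqrt{\epsilon''}\,{\bf f})$. Such $a$ are dense. By continuity, and by passing to a subsequence that converges at almost every ${\bf k}$, a solution exists for every $a$.

The isometry $(a,{\bf f})\mapsto(b,\tilde{\bf f})$ is also onto. Indeed, by Eq.~(\ref{2.3}) our equations are equivalent to
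\begin{equation}
\label{2.6}
{\bf E}={\sf W}b+{\sf G}_0^\dagger{\bf P},\qquad
{\bf P}=\chi^\dagger{\bf E}+2\sqrt{\epsilon''}\,\tilde{\bf f},
\end{equation}
and these are solved in the same way by means of ${\sf V}^\dagger$. The map is therefore unitary, and we arrive at the input-output relations
\begin{gather}
\hat b={\sf S}\hat a+{\sf A}\hat{\bf f},\qquad
{\sf S}{\sf S}^\dagger+{\sf A}{\sf A}^\dagger=1,
\label{2.7}\\
{\sf S}=1+\tfrac i2{\sf W}^\dagger{\sf V}{\sf W},\qquad
{\sf A}=i{\sf W}^\dagger{\sf V}\chi^{-1}\sqrt{\epsilon''}.
\label{2.8}
\end{gather}
The expression for ${\sf S}$ is understood to be extended by continuity.

The $\hat b$ are bosonic, and tracing out $\tilde{\bf f}$ gives a completely positive map, as in Ref.~\cite{Knoll99}. The blocks of ${\sf S}$ are the reflection and transmission operators, and ${\sf T}$ denotes the block that takes $a^+$ to $b^+$. Evanescent and surface-guided waves are contained in ${\sf G}_0{\bf P}$. Equations (\ref{2.7}) have the same form as those for finite objects \cite{Ciattoni}. What has been shown here is that they hold for every laterally infinite absorbing plate, with the bounded inverse (\ref{2.5}) replacing the formal inversions of Ref.~\cite{SW}.

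%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The most transparent channel}
\label{sec3}

From now on region II contains a core $0<z<L$ in which
\begin{equation}
\label{3.1}
{\bf v}^\dagger\epsilon({\bf r}){\bf v}\in{\cal K}
\quad\mbox{for all unit vectors }{\bf v}\in{\mathbb C}^3 .
\end{equation}
This covers every arrangement of the given materials, as well as anisotropic and nonreciprocal media. The rest of region II forms the coatings, which are subject only to the assumptions of Section~\ref{sec2}.

Since ${\sf T}$ does not involve the noise, we set ${\bf f}=0$ and $a^-=0$. The complex flux
\begin{equation}
\label{3.2}
F(z)=\int d^2\rho\,({\bf E}^*\times{\bf H})\cdot{\bf e}_z
\end{equation}
obeys the complex Poynting theorem
\begin{equation}
\label{3.3}
\partial_zF=i\langle{\bf E},\epsilon{\bf E}\rangle_z-i\|{\bf H}\|_z^2,
\end{equation}
where the subscript indicates integration over the plane at height $z$.

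No smoothness of $\epsilon$ is needed here. At each ${\bf k}$ the tangential fields are absolutely continuous in $z$ and obey the ${\bf k}$-resolved form of Eq.~(\ref{3.3}). Multiplying its imaginary part by $\psi(z)^2$, where $\psi$ is a smooth cutoff supported in $(z_-,z_+)$, and integrating over $z$ gives
\[
\|\psi{\bf H}\|^2\le\|\psi{\bf E}\|\,\|\psi\epsilon{\bf E}\|
+2\|\psi{\bf H}\|\,\|(\partial_z\psi){\bf E}\|.
\]
Thus ${\bf H}$ is square integrable away from the faces, and the integration over ${\bf k}$ is legitimate. If the core touches a face, the arguments below are applied to $t<z<L-t$ and followed by $t\to0$.

The power flux $\re F$ is nonincreasing throughout the plate. In vacuum, the decaying evanescent waves carry no power. Hence
\begin{equation}
\label{3.4}
\|{\sf T}a\|^2\le\re F(L)\le\re F(0)\le\|a\|^2 .
\end{equation}

We next need some properties of ${\cal K}$. Let the minimum (\ref{1.2}) be attained at $\epsilon_*=n_*^2$, with $n_*=|n_*|e^{i\varphi}$ and $0<\varphi<\pi/2$. For $0\le\theta\le\varphi$ we define
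\begin{equation}
\label{3.5}
\alpha(\theta)=\min_{\epsilon\in{\cal K}}\im(e^{-i\theta}\epsilon),\qquad
\gamma(\theta)^2=\alpha(\theta)\sin\theta .
\end{equation}
Because ${\cal K}$ is convex, minimality of $\epsilon_*$ implies $\im[(\epsilon-\epsilon_*)/n_*]\ge0$ for all $\epsilon\in{\cal K}$. Therefore $\alpha(\varphi)=|\epsilon_*|\sin\varphi$ and $\gamma(\varphi)=\kappa$.

The identity $e^{-i\theta}\sin\varphi=\sin(\varphi-\theta)+e^{-i\varphi}\sin\theta$ gives a lower bound on $\alpha$, and the choice $\epsilon=\epsilon_*$ gives an upper bound:
\begin{equation}
\label{3.6}
\alpha(0)\frac{\sin(\varphi-\theta)}{\sin\varphi}
\le\alpha(\theta)\le|\epsilon_*|\sin(2\varphi-\theta).
\end{equation}
Here $\alpha(0)>0$ is the smallest value of $\im\epsilon$ on ${\cal K}$. It follows that $\gamma^2\le\kappa^2-|\epsilon_*|\sin^2(\varphi-\theta)$ and, by concavity of the sine, that $\gamma^2\ge\alpha(0)\sin\varphi\,(\theta/\varphi)(1-\theta/\varphi)$. The length
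\begin{equation}
\label{3.7}
\ell=\int_0^\varphi d\theta\,\sqrt{\frac1{\gamma^2}-\frac1{\kappa^2}}
\le\frac{\pi\varphi}{\sqrt{\alpha(0)\sin\varphi}}
\end{equation}
is thus finite.

The idea is to follow the rotated flux
\begin{equation}
\label{3.8}
\Phi(z)=\re\big[e^{-i\theta(z)}F(z)\big].
\end{equation}
Phase rotations are familiar from variational principles for lossy media \cite{Milton}, and flux inequalities from Saint-Venant's principle \cite{Toupin}. A ``twisted'' flux has also recently been used to bound the transmission of angular-momentum channels through graded media \cite{Abbe}. Here we let the angle vary with depth. It approaches $\varphi$ inside the core, where the decay of $\Phi$ is then fastest, and it vanishes at both ends, where $\Phi$ is the physical power.

Let $\theta_0(z)$ be the inverse of the function
\[
z(\theta)=\int_0^\theta\frac{d\theta'}{2\gamma\sqrt{1-\gamma^2/\kappa^2}},
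\]
continued by the constant $\varphi$ if $z(\varphi)$ is finite. We choose $\theta(z)=\theta_0(\min\{z,L-z\})$ and write $w(z)=\gamma^2/\kappa^2$. Then $\theta(0)=\theta(L)=0$, and
\begin{equation}
\label{3.9}
(\partial_z\theta)^2=4\gamma^2-4\kappa^2w^2,\qquad
\int_0^Lw\,dz\ge L-\ell .
\end{equation}
The second relation holds because $\int_0^L(1-w)\,dz$ equals the integral in Eq.~(\ref{3.7}) taken only up to $\theta(L/2)$.

From Eqs.~(\ref{3.1}) and (\ref{3.3}) we find
\begin{equation}
\label{3.10}
-\partial_z\Phi\ge\alpha\|{\bf E}\|_z^2+\sin\theta\,\|{\bf H}\|_z^2
-(\partial_z\theta)\im(e^{-i\theta}F).
\end{equation}
The first two terms on the right are together at least $2\gamma|F|$. For complex $Z$ and real $g,t$ with $|t|\le2g$, the Cauchy-Schwarz inequality gives
\begin{equation}
\label{3.11}
2g|Z|-t\im Z\ge\sqrt{4g^2-t^2}\;|\re Z| .
\end{equation}
Taking $Z=e^{-i\theta}F$ and using Eq.~(\ref{3.9}), we obtain $-\partial_z\Phi\ge2\kappa w|\Phi|$. Integration yields
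\begin{equation}
\label{3.12}
\re F(L)\le e^{-2\kappa(L-\ell)}\re F(0).
\end{equation}
Together with Eq.~(\ref{3.4}), this is the upper bound in Eq.~(\ref{1.3}).

Note that Eq.~(\ref{3.12}) holds for every square-integrable, source-free field in the core with $\re F(0)\ge0$, whatever its evanescent content. It cannot be circumvented by prisms, cavities or near-field sources outside the core.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The transmission spectrum}
\label{sec4}

Let us now ask how many channels can come close to this limit. In this section $L>\ell$, and the permittivity of the core is a scalar.

Suppose first that the plate is periodic in $\bm\rho$, with arbitrary period. For almost every Bloch vector ${\bf q}$, Sections~\ref{sec2} and \ref{sec3} apply to one unit cell. Integrals over ${\bf k}$ become sums over the points of the reciprocal lattice shifted by ${\bf q}$. The transmission operator becomes a finite matrix ${\sf T}_{\bf q}$, and we denote the nonzero eigenvalues of ${\sf T}_{\bf q}^\dagger{\sf T}_{\bf q}$ by $\eta_1\ge\eta_2\ge\dots$.

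We label all pairs $({\bf k},\sigma)$, including the evanescent ones, by an index $j$ in order of increasing $k_j$. In the frame $({\bf k}/k,{\bf e}_z\times{\bf k}/k,{\bf e}_z)$, with components marked $\parallel$, $\perp$ and $z$, we put $(E_j,H_j)=(E_\perp,-H_\parallel)$ for $\sigma=s$ and $(E_j,H_j)=(E_\parallel,H_\perp)$ for $\sigma=p$. Then
\begin{equation}
\label{4.1}
F=\sum_jE_j^*H_j,\qquad
\Phi=\sum_j\Phi_j,
\end{equation}
with $\Phi_j=\re(e^{-i\theta}E_j^*H_j)$.

The normal field components, which did not contribute in Section~\ref{sec3}, are now kept. With $M=\max_{\cal K}|\epsilon|$, the $z$ components of Maxwell's equations give
\begin{gather}
\|H_z\|_z^2=\sum_{j:\,\sigma=s}k_j^2|E_j|^2,\nonumber\\
M^2\|E_z\|_z^2\ge\|\epsilon E_z\|_z^2=\sum_{j:\,\sigma=p}k_j^2|H_j|^2 .
\label{4.2}
\end{gather}
The first two terms on the right of Eq.~(\ref{3.10}) are therefore at least $\sum_j(u_j|E_j|^2+v_j|H_j|^2)$, where
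\begin{equation}
\label{4.3}
(u_j,v_j)=
\begin{cases}
(\alpha+k_j^2\sin\theta,\ \sin\theta),&\sigma=s,\\
(\alpha,\ \sin\theta+k_j^2\alpha/M^2),&\sigma=p.
\end{cases}
\end{equation}
Let us define
\begin{equation}
\label{4.4}
\nu=\frac{|\epsilon_*|\sin\varphi}{2M},\qquad
\kappa_j=\sqrt{\kappa^2+\nu^2k_j^2}.
\end{equation}
The quantity $\nu w=\alpha\sin\theta/(2M\sin\varphi)$ is at most $\alpha/M$, since $\theta\le\varphi$. It is also at most $\sin\theta$, since $\alpha\le2M\sin\varphi$ by Eq.~(\ref{3.6}). Thus $u_jv_j\ge\gamma^2+\nu^2w^2k_j^2$ for both polarizations. Applying Eq.~(\ref{3.11}) to each mode, with $g=\sqrt{u_jv_j}$, we obtain
\begin{equation}
\label{4.5}
-\partial_z\Phi\ge2w\sum_j\kappa_j|\Phi_j| .
\end{equation}

The structure mixes the modes, so Eq.~(\ref{4.5}) cannot be integrated term by term. We follow volumes instead, as is done for dissipative dynamical systems \cite{CFT}. Restrict $a$ to the span of the eigenvectors belonging to $\eta_1,\dots,\eta_m$, and regard $\Phi(z)$ as a Hermitian $m\times m$ matrix on this space. It is nonincreasing in $z$, and by Eq.~(\ref{3.4})
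\begin{equation}
\label{4.6}
0<{\rm diag}(\eta_1,\dots,\eta_m)\le\Phi(L)\le\Phi(0)\le1 .
\end{equation}

Fix $z$, and let $\mu_1\le\dots\le\mu_m$ be the eigenvalues of $-\Phi^{-1}\partial_z\Phi$. The inputs for which $E_1(z)=\dots=E_{r-1}(z)=0$ form a subspace of codimension at most $r-1$. On it $\Phi=\sum_{j\ge r}\Phi_j$, so that Eq.~(\ref{4.5}) gives $-\partial_z\Phi\ge2w\kappa_r\Phi$. By the max-min principle, $\mu_r\ge2w\kappa_r$. We integrate $\partial_z\ln\det\Phi=-\sum_r\mu_r$ and use Eqs.~(\ref{3.9}) and (\ref{4.6}). The result is
\begin{equation}
\label{4.7}
\prod_{j=1}^m\eta_j\le\prod_{j=1}^m e^{-2\kappa_j(L-\ell)}
\quad\mbox{for all }m.
\end{equation}
The constants $\kappa$, $\nu$ and $\ell$ do not depend on the period, the structure or the coatings.

For decreasing positive sequences, such inequalities between all partial products imply the same inequalities between the partial sums (Weyl's lemma, see Ref.~\cite{Bhatia}). The total transmittance per unit area of the periodic plate is
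\begin{equation}
\label{4.8}
\tau=\int_{\rm BZ}\frac{d^2q}{(2\pi)^2}\sum_j\eta_j({\bf q}),
\end{equation}
where BZ is the Brillouin zone. With $L'=L-\ell$ we conclude that
\begin{equation}
\label{4.9}
\tau\le2\!\int\!\frac{d^2k}{(2\pi)^2}\,e^{-2L'\sqrt{\kappa^2+\nu^2k^2}}
=\frac{1+2\kappa L'}{4\pi\nu^2L'^2}\,e^{-2\kappa L'} .
\end{equation}

Periodicity can now be dropped. Let $a_{\bm\rho\sigma}$ be the wave packet from the left with polarization $\sigma$ and amplitude $e^{-i{\bf k}\cdot\bm\rho}/2\pi$ for $k<1$. Let $Q_R$ be the centered square of side $R$. For a general plate we define
\begin{equation}
\label{4.10}
\tau=\limsup_{R\to\infty}\frac1{R^2}\int_{Q_R}d^2\rho\sum_\sigma
\|{\sf T}a_{\bm\rho\sigma}\|^2 .
\end{equation}
For a periodic plate, the average over one cell equals the expression (\ref{4.8}).

Compare the given plate with the periodic plate obtained by repeating its part above $Q_R$. According to Appendix~\ref{apB}, the two integrands in Eq.~(\ref{4.10}) differ by an amount that tends to zero with the distance $d$ of $\bm\rho$ from the boundary of $Q_R$, uniformly in $R$. Both integrands are bounded, and the boundary strip of width $d$ has relative area $O(d/R)$. Letting first $R\to\infty$ and then $d\to\infty$ shows that Eq.~(\ref{4.9}) holds for every plate with an isotropic core. This proves the upper bound in Eq.~(\ref{1.4}).

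%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Planar multilayers}
\label{sec5}

It remains to show that the limits are reached. The point $\epsilon_*$ lies on the supporting line $\im(e^{-i\varphi}\epsilon)=\alpha(\varphi)$ of ${\cal K}$. It is therefore a convex combination of at most two of the available permittivities. We build the core from alternating layers of these two materials, in the corresponding proportion.

For $s$ polarization the field obeys $\partial_z^2E+[\epsilon(z)-k^2]E=0$. As the layer thickness tends to zero, $\epsilon(z)$ converges weakly to $\epsilon_*$, and the transfer matrix converges to that of a homogeneous core, locally uniformly in $k$. Coatings of vanishing loss likewise approximate lossless ones. For a lower bound on the suprema it is thus enough to consider a homogeneous core $\epsilon_*$ with lossless coatings.

At normal incidence, a quarter-wave layer of real index $n$ changes an admittance $Y$ into $n^2/Y$. A spacer of index 1 moves $Y$ along a circle $|Y-1|/|Y+1|={\rm const}$, which for $\re Y>0$ meets the real axis at a point $\ge1$. Two such layers can therefore transform the vacuum admittance into any $Y$ with $\re Y>0$, and conversely.

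We choose the exit coating so that it presents the admittance $n_*$ to the core, and the entrance coating so that it transforms $n_*$ into 1. Nothing is then reflected, and the core carries only the wave $e^{in_*z}$. The transmittance is $e^{-2\kappa L}$, which proves the lower bound in Eq.~(\ref{1.3}).

For the same plate at oblique incidence, the $s$-polarized transmission coefficient has the Airy form
\begin{equation}
\label{5.1}
|T(k)|=\left|\frac{t(k)\,e^{i\beta_*L}}{1-r(k)\,e^{2i\beta_*L}}\right|,\qquad
\beta_*=\sqrt{\epsilon_*-k^2}.
\end{equation}
The functions $t$ and $r$ do not depend on $L$ and are continuous at $k=0$, with $|t(0)|=1$ and $r(0)=0$. Moreover, $\im\beta_*=\kappa+O(k^2)$. Hence there is a $k_0\in(0,1)$, depending only on $\epsilon_*$, such that $|T(k)|^2\ge e^{-2\kappa L}/2$ for $k\le k_0/\sqrt L$ and $L\ge1$. It follows that
\begin{equation}
\label{5.2}
\tau\ge\frac{k_0^2}{8\pi L}\,e^{-2\kappa L},
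\end{equation}
which completes the proof of Eq.~(\ref{1.4}).

Two simple cases show what the bounds mean. First, let all imaginary parts be scaled by a small factor $s$, with the real parts fixed and positive. Then $\varphi$, $\kappa$ and $\alpha(0)$ are all of order $s$, and Eq.~(\ref{3.7}) gives $\kappa\ell=O(s)$. For weak absorption we therefore have
\begin{equation}
\label{5.3}
\sup\|{\sf T}\|^2=[1+O(s)]\,e^{-2\kappa L},
\end{equation}
uniformly in $L$, so that the prefactor is determined too.

Second, take two weak absorbers with real indices $n_1,n_2$ and a common extinction coefficient $n''$. To leading order, Eq.~(\ref{1.2}) gives $\kappa=2n''\sqrt{n_1n_2}/(n_1+n_2)$. The best laminate is thus more transparent than either constituent. By Eq.~(\ref{1.3}), no Bragg, plasmonic or disordered structure made of them decays more slowly.

Let us compare with the planar theory of Berning and Turner \cite{Berning}, in which the coatings of a given film are optimized. Choose the exit admittance so that the backward wave at $z=L$ is $i\tan\varphi$ times the forward wave, and match the entrance. Inserting the two waves into Eq.~(\ref{3.2}) gives the transmittance $[1+o(1)]e^{-2\kappa L}/\cos^2\varphi$ as $L\to\infty$. The length $\ell$ can therefore not be omitted from Eq.~(\ref{1.3}). For ${\cal K}=\{\epsilon_*\}$, the integral (\ref{3.7}) gives
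\begin{equation}
\label{5.4}
e^{2\kappa\ell}=\frac{(1+\sin\varphi)^2}{\cos^2\varphi}.
\end{equation}
In this case our bound, which allows arbitrary 3D coatings, exceeds the planar value by less than a factor of 4, however strong the absorption.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transmission of entanglement}
\label{sec6}

Consider narrow-band light sent from region I to region III. Let $\hat{\bf f}$ and $\hat a^-$ be in the thermal state at temperature $\Theta$, with mean occupation number $\bar n$. By Eq.~(\ref{2.7}), $\hat b^+-{\sf T}\hat a^+$ is Gaussian noise with normally ordered covariance $\bar n(1-{\sf T}{\sf T}^\dagger)$.

For any finite set of output modes, a singular-value decomposition reduces the channel to independent thermal attenuators
\begin{equation}
\label{6.1}
\hat b_j=\sqrt{\eta_j}\,\hat a_j+\sqrt{1-\eta_j}\,\hat c_j ,
\end{equation}
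where the $\hat c_j$ are thermal with occupation $\bar n$. Here $\eta_j\le\|{\sf T}\|^2$, and this value can be approached by a suitable choice of modes.

Such an attenuator breaks all entanglement with a reference system if and only if $\eta_j\le\bar n/(1+\bar n)=e^{-\hbar\omega/k_B\Theta}$ \cite{Holevo}. Let $L_{\rm ent}$ be the supremum of the core thicknesses for which some plate can transmit entanglement. Equation (\ref{1.3}) then gives
\begin{equation}
\label{6.2}
\frac{\hbar\omega}{2\kappa k_B\Theta}\le L_{\rm ent}
\le\frac{\hbar\omega}{2\kappa k_B\Theta}+\ell .
\end{equation}
This holds for all structures, input states and detected modes.

At zero temperature, the unassisted quantum capacity of the channel (\ref{6.1}) is positive if and only if some $\eta_j>1/2$ \cite{Wolf}. The greatest thickness with positive capacity therefore lies between $\ln2/2\kappa$ and $\ln2/2\kappa+\ell$.

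With two-way classical communication, the zero-temperature capacity is $-\sum_j\log_2(1-\eta_j)$ \cite{Pirandola}. For a periodic plate, this capacity per unit area lies between $\tau/\ln2$ and $\tau/[(1-\|{\sf T}\|^2)\ln2]$. By Eqs.~(\ref{1.3}) and (\ref{1.4}), its supremum over all periodic plates with isotropic cores is of exact order $e^{-2\kappa L}/L$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec7}

We have established the 3D input-output relations for absorbing plates of arbitrary structure and have found the best transmission compatible with given materials. The optimal decay rate is the smallest extinction coefficient on the convex hull of the permittivities. Compared with a coated planar laminate of two materials, 3D structuring, anisotropy and nonreciprocity can gain at most the fixed thickness $\ell$. For isotropic cores, the laminate is also optimal up to a constant factor in the total transmittance and in the two-way quantum capacity per unit area.

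The prefactor in Eq.~(\ref{1.3}) has been determined exactly only in the limit of weak absorption, and the constants in Eq.~(\ref{1.4}) have not been matched. We have assumed that every material in the core absorbs. If a lossless dielectric is admitted there, then $\kappa=0$ and no exponential limit exists.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\renewcommand{\theequation}{\Alph{section}\arabic{equation}}
\section{Green tensor of the vacuum}
\label{apA}

The plane-wave representation of the Green tensor reads (see, e.g., Ref.~\cite{Khanbekyan})
\begin{equation}
\label{A1}
{\sf G}_0({\bf k};z,z')=-{\bf e}_z{\bf e}_z\,\delta(z-z')
+\frac{ie^{i\beta|z-z'|}}{2\beta}\sum_\sigma{\bf e}^\pm_\sigma{\bf e}^\pm_\sigma ,
\end{equation}
where $\pm$ is the sign of $z-z'$, and
\begin{equation}
\label{A2}
{\bf e}_s^\pm={\bf e}_z\times{\bf k}/k,\qquad
{\bf e}_p^\pm=k{\bf e}_z\mp\beta{\bf k}/k .
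\end{equation}
The sum over $\sigma$ equals $1-{\bf p}_\pm{\bf p}_\pm$ with ${\bf p}_\pm={\bf k}\pm\beta{\bf e}_z$.

For $k\ne1$, Eq.~(\ref{A1}) defines a bounded operator on the square-integrable fields on $(z_-,z_+)$. For $k>1$ it is Hermitian. For $k<1$ the kernel of $({\sf G}_0-{\sf G}_0^\dagger)/2i$ is $(4\beta)^{-1}\sum_{\sigma,\pm}e^{\pm i\beta(z-z')}{\bf e}^\pm_\sigma{\bf e}^\pm_\sigma$. This gives Eq.~(\ref{2.3}). Evaluating Eq.~(\ref{A1}) for $z$ in regions I and III gives the expression for $b$ in Eq.~(\ref{2.2}).

\section{Locality of the input-output relations}
\label{apB}

Fix $z_\pm$, $\delta$, an upper bound on $\|\epsilon\|$, and an input $a$. We show that $\|({\sf S}-\tilde{\sf S})a\|\to0$ as $d\to\infty$, uniformly over all pairs of plates $\epsilon,\tilde\epsilon$ that coincide for $\rho<d$. Since this class of plates is translation invariant, the statement used in Section~\ref{sec4} follows.

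We first prove that $\Gamma({\bf k})=[-i-{\sf G}_0({\bf k})]^{-1}$ is uniformly continuous in norm. We have $\|\Gamma\|\le1$, so by the resolvent identity $\Gamma$ inherits the continuity of ${\sf G}_0$ for $k\ne1$. For $k\ge2$, ${\sf G}_0({\bf k})$ is the restriction to region II of the Fourier multiplier $(1-{\bf p}{\bf p})/(p^2-1)$, ${\bf p}=({\bf k},p_z)$, whose gradient is bounded.

Near $k=1$, expansion of Eq.~(\ref{A1}) in $\beta$ gives
\begin{equation}
\label{B1}
-i-{\sf G}_0={\sf D}({\bf k})-\frac{i(z_+-z_-)}{2\beta}\,{\sf J}({\bf k}).
\end{equation}
Here ${\sf D}$ is continuous, and ${\sf J}$ projects orthogonally onto the $z$-independent fields perpendicular to ${\bf k}$. On the range of ${\sf J}'=1-{\sf J}$, the operator ${\sf J}'{\sf D}{\sf J}'$ has imaginary part at most $-1$. Block inversion yields $\Gamma=({\sf J}'{\sf D}{\sf J}')^{-1}{\sf J}'+O(|\beta|)$. Thus $\Gamma$ extends continuously across $k=1$, and uniform continuity is proved.

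The function $h=\exp(-\rho^2/d^2)$ is an average of plane waves $e^{i{\bf q}\cdot\bm\rho/d}$ over a fixed Gaussian distribution of ${\bf q}$. Conjugation with such a wave shifts the argument of $\Gamma$ by ${\bf q}/d$. Hence $\|[h,\Gamma]\|\to0$ as $d\to\infty$. With $\Delta=\chi^{-1}+i$, which commutes with $h$, the resolvent identities ${\sf V}=\Gamma-\Gamma\Delta{\sf V}=\Gamma-{\sf V}\Delta\Gamma$ give
\begin{equation}
\label{B2}
[h,{\sf V}]=(1-{\sf V}\Delta)\,[h,\Gamma]\,(1-\Delta{\sf V}).
\end{equation}
The norms of ${\sf V}$ and $\Delta$ are bounded uniformly in $\epsilon$, so that $\|[h,{\sf V}]\|\to0$ uniformly.

Since $\|{\sf S}\|,\|\tilde{\sf S}\|\le1$, we may assume by density that ${\sf W}a$ is square integrable. For ${\bf f}=0$ we then have
\begin{equation}
\label{B3}
\|(1-h){\bf P}\|\le\|{\sf V}\|\,\|(1-h){\sf W}a\|+\|[h,{\sf V}]\|\,\|{\sf W}a\| ,
\end{equation}
which tends to zero uniformly. So does the norm of ${\bf E}=\chi^{-1}{\bf P}$ in the region $\rho\ge d$, where $1-h\ge1-1/e$.

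Finally, the same field ${\bf E}$ solves the problem for the plate $\tilde\epsilon$, with input $a$ and source $\tilde{\bf s}=\frac12(\tilde\epsilon'')^{-1/2}(\epsilon-\tilde\epsilon){\bf E}$ in place of ${\bf f}$. This source vanishes for $\rho<d$. By Eq.~(\ref{2.7}), $\|({\sf S}-\tilde{\sf S})a\|=\|\tilde{\sf A}\tilde{\bf s}\|\le\|\tilde{\bf s}\|$, which tends to zero uniformly.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
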